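\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\kk{\mathrm{k}}
\newcommand\bP{\mathbf{P}}
\newcommand\bQ{\mathbf{Q}}
\newcommand\bF{\mathbf{F}}
\newcommand\bG{\mathbf{G}}
\newcommand\id{\mathrm{id}}

\title[Comparison morphisms and a $2$-cocycle]
{Comparison morphisms and a $2$-cocycle \\ for truncated quiver algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ames, Cagliero and Tirao found explicit comparison morphisms, in both
directions, between the reduced bar resolution and the minimal resolution of a
truncated quiver algebra. We give a short proof of their theorem.

The morphism out of the bar resolution passes from degree $n$ to degree $n+2$
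by cup product with a fixed $2$-cocycle, so it only has to be tested in degrees
one and two. The morphism in the other direction is handled by the classical
recursion. Neither a contraction of the minimal resolution nor its exactness is
used; exactness comes out as a corollary.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A finite quiver $\Delta$, a field $\kk$ and an integer $N\ge2$ determine a
{\sl truncated quiver algebra} $A$, or TQA, obtained from the path algebra
$\kk\Delta$ by setting all paths of length $N$ equal to zero. Two bimodule
resolutions of $A$ are in common use. The operations on Hochschild cohomology
are defined on the reduced bar resolution $\bQ$, while the cohomology groups
are computed with Bardzell's minimal resolution $\bP$ \cite{Ba}.

The main theorem of Ames, Cagliero and Tirao \cite{ACT} connects the two by
explicit chain maps $\bF:\bP\to\bQ$ and $\bG:\bQ\to\bP$. The purpose of this
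paper is to give a simpler proof of that theorem, for the same maps and in any
characteristic.

\subsection{A short account of earlier proofs}

In \cite{ACT} the map $\bG$ is treated in six cases, according to the parity of
the degree and to which products of neighbouring entries of a bar element
vanish. The map $\bF$ is treated through an auxiliary complex of compositions
of integers. Redondo and Rom\'an \cite{RR} extended both maps to all monomial
algebras. They define $\bF$ recursively, and their proof rests on a series of
lemmas about overlaps of relations.

Bian, Itagaki, Kou, Lyu and Zhou remark in \cite[\S2]{BIKLZ} that the two maps
can also be constructed from contracting homotopies, by the classical method of
\cite[Chapter IX, Theorem 6.2]{ML} (see also \cite[\S2]{IIVZ}). For $\bF$ this
method uses only the obvious contraction of $\bQ$. We adopt it, and claim no
novelty for that half of the proof. For $\bG$ it requires one to write down a
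contraction of $\bP$, to verify the homotopy identity case by case
(\cite[Proposition 3.1]{ACT}; see \cite{Sk} for monomial algebras), and then to
solve the resulting recursion. Our argument dispenses with these three steps.

Its ingredients have well known antecedents. The cocycle we use is, up to sign,
the curvature of a linear section in the sense of Quillen \cite{Q}, whose
powers are studied in \cite{Q,CQ}. The Leibniz rule for cup products is
classical \cite{Ge}. Products of ``carries'' occur in the comparison maps for
$\kk[x]/(f)$ and other monogenic extensions \cite{BACH,FGG}, and for cyclic
groups \cite[\S2]{HLY}. Resolutions built from quotients of products of ideals
appear in the work of Gruenberg \cite{Gr} and of Butler and King \cite{BK}.
What we add is the observation that, once $\bP$ is written in that form, the
Leibniz rule reduces the statement about $\bG$ to its first two degrees.

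\subsection{An overview of the proof}

The maps $\bF$ and $\bG$ are recalled in \S\ref{sec:morphisms}. The result to
be proved is the following (see Theorem \ref{thm:main}).

\begin{thm}[{\cite[Theorem 4.1]{ACT}}]
For every TQA, $\bF$ and $\bG$ are chain maps lifting the identity of $A$.
\end{thm}

Let $c(\alpha,\beta)$ be the product of $\alpha$ and $\beta$ in $\kk\Delta$
minus their product in $A$. This is a $2$-cocycle because both products are
associative. After erasing one tensor sign in $\bP$, the definition of $\bG$
reads
\[
\bG_{n+2}=\bG_n\cup c.
\]
Cup product with $c$ commutes with both differentials, so the identity
$d\bG=\bG b$ propagates from degree $n$ to degree $n+2$. In degree one it is a
telescoping sum, and in degree two it is the product rule for a derivation.

Sections \ref{sec:prelim}--\ref{sec:morphisms} set up the notation, and
Sections \ref{sec:G} and \ref{sec:F} contain the proof. None of the results
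quoted above is assumed.

\section{Preliminaries}
\label{sec:prelim}

We write $\Delta_m$ for the set of paths of length $m$, $|u|$ for the length of
a path $u$, and $I\subset\kk\Delta$ for the ideal generated by the arrows. Thus
$A=\kk\Delta/I^N$. As a vector space we identify $A$ with the span of the paths
of length less than $N$, and $A_+\subset A$ is the span of those of positive
length. All tensor products are over $\kk\Delta_0$.

Two products must be kept apart. For $\alpha,\beta\in A$,
\[
\alpha\cdot\beta\ \text{ is the product in }\kk\Delta,
\qquad
\alpha\beta\ \text{ is the product in }A.
\]
A string of arrows $v_1\dots v_m$ denotes a path in $\kk\Delta$, and an empty
string denotes the appropriate vertex. A path placed in a tensor factor $A$, or
acting on an $A$-bimodule, stands for its class in $A$.

\section{The two resolutions}
\label{sec:resolutions}

Both complexes begin with $\bQ_0=\bP_0=A\otimes A$ and are augmented by the
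multiplication $A\otimes A\to A$. Their terms are projective, being direct sums
of bimodules $Ae\otimes_{\kk}e'A$ with $e,e'\in\Delta_0$.

\subsection{The reduced bar resolution $(\bQ,b)$}

Following Cibils \cite{Ci}, let $\bQ_n=A\otimes A_+^{\otimes n}\otimes A$. It
is generated as a bimodule by the elements
$[\alpha_1|\dots|\alpha_n]=1\otimes\alpha_1\otimes\dots\otimes\alpha_n\otimes1$,
and
\begin{multline*}
b[\alpha_1|\dots|\alpha_n]=\alpha_1[\alpha_2|\dots|\alpha_n]
+\sum_{i=1}^{n-1}(-1)^i[\alpha_1|\dots|\alpha_i\alpha_{i+1}|\dots|\alpha_n]\\
+(-1)^n[\alpha_1|\dots|\alpha_{n-1}]\alpha_n .
\end{multline*}
The usual contraction is the linear map $s:\bQ_n\to\bQ_{n+1}$ given by
\[
s(\alpha_0[\alpha_1|\dots|\alpha_n]\beta)=
\begin{cases}
[\alpha_0|\alpha_1|\dots|\alpha_n]\beta,&\text{if }\alpha_0\in A_+;\\
0,&\text{if }\alpha_0\in\kk\Delta_0.
\end{cases}
\]
It satisfies
\begin{equation}\label{eq:s}
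bs+sb=\id\quad\text{on }\bQ_n,\ n\ge1.
\end{equation}
Indeed, let $x=\alpha_0[\alpha_1|\dots|\alpha_n]\beta$. If $\alpha_0\in A_+$,
the first term of $bsx$ is $x$ and the others add up to $-sbx$. If
$\alpha_0\in\kk\Delta_0$, then $s$ sends the first term of $bx$ to $x$ and
kills the others. In degree zero
$bs(\alpha\otimes\beta)=\alpha\otimes\beta-1\otimes\alpha\beta$, so the
augmented complex is exact.

\subsection{The minimal resolution $(\bP,d)$}

Put $\ell(2k)=kN$ and $\ell(2k+1)=kN+1$. Then
$\bP_n=A\otimes\kk\Delta_{\ell(n)}\otimes A$. With $\ell=\ell(n)$ and
$\ell'=\ell(n-1)$, the bimodule map $d:\bP_n\to\bP_{n-1}$ sends
$1\otimes v_1\dots v_\ell\otimes1$ to
\begin{align*}
&v_1\otimes v_2\dots v_\ell\otimes1-1\otimes v_1\dots v_{\ell-1}\otimes v_\ell,
&&\text{if $n$ is odd;}\\
&\sum_{j=0}^{N-1}v_1\dots v_j\otimes v_{j+1}\dots v_{j+\ell'}\otimes
v_{j+\ell'+1}\dots v_\ell,
&&\text{if $n$ is even.}
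\end{align*}

We now erase the second tensor sign. Concatenation is an isomorphism of right
$A$-modules $\kk\Delta_\ell\otimes A\to I^\ell/I^{\ell+N}$, since both sides
have a basis indexed by the paths $u$ with $\ell\le|u|<\ell+N$. Hence
\begin{equation}\label{eq:erase}
\bP_n=A\otimes\bigl(I^{\ell(n)}/I^{\ell(n)+N}\bigr).
\end{equation}
In this notation $d$ just moves initial arrows across the tensor sign. For
$n\ge1$ and $m\ge\ell(n)$,
\begin{equation}\label{eq:d}
d(1\otimes v_1\dots v_m)=
\begin{cases}
v_1\otimes v_2\dots v_m-1\otimes v_1\dots v_m,&\text{if $n$ is odd;}\\[1mm]
\sum_{j=0}^{N-1}v_1\dots v_j\otimes v_{j+1}\dots v_m,&\text{if $n$ is even.}
\end{cases}
\end{equation}
This is the definition when $m=\ell(n)$, and it follows for larger $m$ by right
linearity. Note that $d^2=0$. In either parity $d^2(1\otimes v_1\dots v_m)$
telescopes to $v_1\dots v_N\otimes v_{N+1}\dots v_m-1\otimes v_1\dots v_m$, and
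both terms vanish in $\bP_{n-2}$, the second because $m\ge\ell(n-2)+N$.

\section{The comparison morphisms}
\label{sec:morphisms}

The following bimodule maps are those of \cite[\S4]{ACT}. In degree zero
$\bF_0=\bG_0=\id$. Let $n\ge1$.

\subsection{The morphism $\bF:\bP\to\bQ$}

For a path $u$ of length $\ell(n)$, in the notation \eqref{eq:erase},
\begin{equation}\label{eq:F}
\bF_n(1\otimes u)=\sum[\alpha_1|\dots|\alpha_n]\beta .
\end{equation}
The sum runs over the factorizations
$u=\alpha_1\cdot\ldots\cdot\alpha_n\cdot\beta$ into paths such that
$\alpha_n,\alpha_{n-2},\dots$ are arrows and $\alpha_{n-1},\alpha_{n-3},\dots$
have lengths between $1$ and $N-1$. These lengths are the summation indices
$x_i$ of \cite{ACT}. Since $\sum|\alpha_i|\le\ell(n)$, right linearity shows
that \eqref{eq:F} holds for every path $u$ with $|u|\ge\ell(n)$.

\subsection{The morphism $\bG:\bQ\to\bP$}

Let $q=[\alpha_1|\dots|\alpha_n]$, where the $\alpha_i\in A_+$ are composable
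paths, and write $\alpha_1\cdot\ldots\cdot\alpha_n=v_1\dots v_m$. Then
$\bG_n(q)=0$ unless the $\lfloor n/2\rfloor$ conditions
\begin{equation}\label{eq:pairs}
\alpha_{n-1}\alpha_n=0,\quad\alpha_{n-3}\alpha_{n-2}=0,\quad\dots
\end{equation}
hold in $A$. When they hold,
\begin{align*}
\bG_{2k}(q)&=1\otimes v_1\dots v_{kN}\otimes v_{kN+1}\dots v_m,\\
\bG_{2k+1}(q)&=\sum_{j=0}^{|\alpha_1|-1}
v_1\dots v_j\otimes v_{j+1}\dots v_{j+kN+1}\otimes v_{j+kN+2}\dots v_m .
\end{align*}
In the notation \eqref{eq:erase} the integer $k$ disappears from these
formulas:
\begin{equation}\label{eq:G}
\bG_n(q)=
\begin{cases}
1\otimes v_1\dots v_m,&\text{if $n$ is even;}\\[1mm]
\sum_{j=0}^{|\alpha_1|-1}v_1\dots v_j\otimes v_{j+1}\dots v_m,
&\text{if $n$ is odd.}
\end{cases}
\end{equation}

\begin{theorem}[Ames, Cagliero and Tirao]\label{thm:main}
For all $n\ge1$,
\[
d\,\bG_n=\bG_{n-1}\,b\qquad\text{and}\qquad b\,\bF_n=\bF_{n-1}\,d .
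\]
Thus $\bF$ and $\bG$ are chain maps lifting the identity of $A$, that is,
comparison morphisms.
\end{theorem}

\section{$\bG:\bQ\to\bP$ is a chain map}
\label{sec:G}

\subsection{Cup product with a cocycle}

For $\alpha,\beta\in A_+$ let
\[
c(\alpha,\beta)=\alpha\cdot\beta-\alpha\beta\in I^N .
\]
Then
\begin{equation}\label{eq:cocycle}
c(\alpha,\beta)\cdot\gamma+c(\alpha\beta,\gamma)
=\alpha\cdot c(\beta,\gamma)+c(\alpha,\beta\gamma),
\end{equation}
since both sides equal $\alpha\cdot\beta\cdot\gamma-\alpha\beta\gamma$.

As $\ell(r+2)=\ell(r)+N$, appending an element $z\in I^N$ is a well defined map
\[
\bP_r\to\bP_{r+2},\qquad (\alpha\otimes u)*z=\alpha\otimes(u\cdot z).
\]
It is left $A$-linear, and $(p\alpha)*z=p*(\alpha\cdot z)$ and
$(p*z)\alpha=p*(z\cdot\alpha)$ for $p\in\bP_r$ and $\alpha\in A$. A bimodule
map $f:\bQ_n\to\bP_r$ therefore gives a bimodule map
$f\cup c:\bQ_{n+2}\to\bP_{r+2}$, defined by
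\[
(f\cup c)[\alpha_1|\dots|\alpha_n|\beta|\gamma]
=f[\alpha_1|\dots|\alpha_n]*c(\beta,\gamma).
\]

\begin{lemma}\label{lemma:cup}
We have $(f\cup c)\,b=(fb)\cup c$ and, if $r\ge1$, $d\,(f\cup c)=(df)\cup c$.
\end{lemma}

\begin{proof}
Abbreviate $\alpha_1|\dots|\alpha_n$ to $a$. The first $n+1$ terms of
$b[a|\alpha|\beta|\gamma]$ are those of $b[a|\alpha]$ with the entries
$\beta,\gamma$ appended. They cancel in the value of $(f\cup c)b-(fb)\cup c$ at
$[a|\alpha|\beta|\gamma]$, and what remains is
\[
(-1)^{n+1}f[a]*\bigl(c(\alpha\beta,\gamma)-c(\alpha,\beta\gamma)
+c(\alpha,\beta)\cdot\gamma-\alpha\cdot c(\beta,\gamma)\bigr).
\]
This is zero by \eqref{eq:cocycle}. For the second identity, \eqref{eq:d} is
the same formula in degrees $r$ and $r+2$ and moves only initial arrows. Hence
$d(p*z)=(dp)*z$.
\end{proof}

\subsection{The induction}

For paths $\beta$ and $\gamma$, the element $c(\beta,\gamma)$ is
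$\beta\cdot\gamma$ if $\beta\gamma=0$, and is zero otherwise. So
\eqref{eq:pairs} and \eqref{eq:G} give
\[
\bG_{n+2}=\bG_n\cup c\qquad\text{for all }n\ge0.
\]
If $d\bG_n=\bG_{n-1}b$ for some $n\ge1$, then Lemma \ref{lemma:cup} yields
\[
d\bG_{n+2}=(d\bG_n)\cup c=(\bG_{n-1}b)\cup c=\bG_{n+1}b .
\]

Only the degrees $n=1$ and $n=2$ are left. Let $\partial:\kk\Delta\to\bP_1$ be
the linear map
\[
\partial(v_1\dots v_m)=\sum_{j=0}^{m-1}v_1\dots v_j\otimes v_{j+1}\dots v_m ,
\]
so that $\bG_1[\alpha]=\partial\alpha$. By \eqref{eq:d} the sum
$d\partial\alpha$ telescopes to $\alpha\otimes1-1\otimes\alpha=b[\alpha]$. This
settles $n=1$.

Splitting the sum that defines $\partial$ shows that
$\partial(u\cdot u')=(\partial u)u'+u\,\partial u'$. Moreover, its terms with
$j\ge N$ vanish, so for $z\in I^N$ the element $\partial z$ is the image of
$1\otimes z\in\bP_2$ under $d$. Therefore
\[
\bG_1b[\alpha|\beta]
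=\alpha\,\partial\beta-\partial(\alpha\beta)+(\partial\alpha)\beta
=\partial c(\alpha,\beta)
=d\bigl(1\otimes c(\alpha,\beta)\bigr)
=d\bG_2[\alpha|\beta].
\]
This settles $n=2$, and the first identity of Theorem \ref{thm:main} is proved.
\qed

\section{$\bF:\bP\to\bQ$ is a chain map}
\label{sec:F}

Let $p=1\otimes u$, with $u\in\Delta_{\ell(n)}$, be a generator of $\bP_n$. By
\eqref{eq:d},
\[
dp=\pm\,1\otimes u+\sum_{u=\alpha_1\cdot u'}\alpha_1\otimes u',
\]
where $|\alpha_1|=1$ if $n$ is odd and $1\le|\alpha_1|\le N-1$ if $n$ is even.
These are exactly the choices of $\alpha_1$ allowed in \eqref{eq:F}. Also $s$
kills $\bF_{n-1}(1\otimes u)$, all of whose terms have left coefficient $1$.
Grouping the terms of \eqref{eq:F} by their first entry, we obtain
\[
\bF_np=\sum_{u=\alpha_1\cdot u'}s\bigl(\alpha_1\bF_{n-1}(1\otimes u')\bigr)
=s\,\bF_{n-1}\,dp .
\]

For $n=1$ the path $u$ is an arrow, and $b\bF_1p=b[u]=dp$. For $n\ge2$,
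equation \eqref{eq:s}, induction on $n$ and $d^2=0$ give
\[
b\bF_np=\bF_{n-1}dp-s\,b\,\bF_{n-1}dp
=\bF_{n-1}dp-s\,\bF_{n-2}\,d^2p=\bF_{n-1}dp .
\]
The bimodule maps $b\bF_n$ and $\bF_{n-1}d$ agree on generators, so they are
equal. Theorem \ref{thm:main} is proved. \qed

\section{An application}
\label{sec:application}

Since the proof did not use the exactness of $\bP$, it also recovers that
property. Both assertions below are known; see \cite{RRB} and \cite{Ba}.

\begin{corollary}
We have $\bG\bF=\id$. Consequently $\bP$ is a projective resolution of $A$.
\end{corollary}

\begin{proof}
Let $u\in\Delta_{\ell(n)}$. Exactly one term of \eqref{eq:F} satisfies
\eqref{eq:pairs}, namely the one with
$|\alpha_{n-1}|=|\alpha_{n-3}|=\dots=N-1$. In this term $\beta$ is a vertex,
and $\alpha_1$ is an arrow if $n$ is odd. By \eqref{eq:G}, $\bG_n$ sends it to
$1\otimes u$. Hence $\bG\bF=\id$, and by Theorem \ref{thm:main} the augmented
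complex $\bP\to A$ is a direct summand of the exact complex $\bQ\to A$.
\end{proof}

\end{document}
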